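\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmN}{Theorem N (Morita invariance of nilpotency)}
\newtheorem*{thmD}{Theorem D (Tate's criterion for blocks)}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\TExt}{\widehat{\mathrm{Ext}}{}^*}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Tate's criterion for blocks and the Morita invariance of nilpotency}
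\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a block which is Morita equivalent to a nilpotent block over a field is itself nilpotent. This follows from an analogue of Tate's nilpotency criterion, which we obtain for $p$-solvable groups by evaluating derivations as transfer maps and extend to all finite groups by a recent theorem of Zhang and Zhou. For odd primes we give a second proof, based on Alperin's weight conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$, and let $\CO$ be a sufficiently large complete discrete valuation ring of characteristic zero with residue field $k$. Following Brou\'e and Puig \cite{BP}, a block $B$ of a finite group $G$ with defect group $P$ is \textit{nilpotent} if its fusion system is $\CF_P(P)$. Puig \cite{Puig88} showed that $B$ is then a matrix algebra over the group algebra of $P$. Over $\CO$ he also proved the converse: a block which is Morita equivalent over $\CO$ to the group algebra of a $p$-group is nilpotent \cite[Theorem 8.2]{Puig99}.

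Over $k$ the converse has remained open; see \cite{LW} for a recent statement of the problem. It holds when the $p$-group is abelian, by work of Okuyama and Tsushima \cite{OT}. The difficulty is that a Morita equivalence over $k$ remembers little of the local structure. It need not preserve the fusion system (see the introduction of \cite{NS}), and for $p=2$ it need not preserve the defect group, even between nilpotent blocks \cite{GMR}. Counting simple modules does not help either, since there are non-nilpotent blocks with only one \cite{BG}. Our main result is the following.

\begin{thmN}
Let $B$ be a block of $kG$. If $B$ is Morita equivalent over $k$ to a nilpotent block, then $B$ is nilpotent.
\end{thmN}

Our model is the work of D\'iaz, Glesser, Park and Stancu \cite{DGPS}, who carried the theorems of Tate \cite{Tate} and Yoshida \cite{Yoshida} over to fusion systems. They evaluate a sum of transfer maps orbit by orbit, and they show that information in degree one already determines the hyperfocal subgroup. In particular, a saturated fusion system $\CF$ on $P$ is nilpotent as soon as $H^1(\CF;\FF_p)=H^1(P;\FF_p)$. Neither side of this equality is visible in the algebra $B$, so we need substitutes. When $B$ has a unique simple module $S$, we replace $H^1(P;\FF_p)$ by $\Ext^1_B(S,S)$, and $H^1(\CF;\FF_p)$ by the subspace of self-extensions induced by derivations of $B$. The two settings are linked by the fact that a derivation of a group algebra is a sum of transfers from centralizers.

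\begin{thmD}
Let $B$ be a block of $kG$ with a unique simple module $S$ up to isomorphism. The following are equivalent.
\begin{enumerate}
\item $B$ is nilpotent.
\item Every class in $\Ext^1_B(S,S)$ is induced by a derivation of $B$.
\end{enumerate}
\end{thmD}

Condition (2) is Morita invariant, so Theorem D implies Theorem N. It also has the following consequence.

\begin{cor}\label{cor:intro}
A block $B$ of $kG$ is nilpotent in each of the following cases.
\begin{enumerate}
\item $B$ is derived equivalent over $k$ to a nilpotent block.
\item $B$ is Morita equivalent to a local Hopf algebra over $k$.
\end{enumerate}
\end{cor}

Besides standard results, we use two theorems from recent preprints. We quote them in the following forms and do not reprove them.

\begin{thm}[Zhang--Zhou \cite{ZZ}]\label{thm:ZZ}
A block of $\CO G$ with a unique simple module is Morita equivalent over $\CO$ to a block of a finite solvable group.
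\end{thm}

\begin{thm}[Blockwise Alperin weight conjecture \cite{AWC}]\label{thm:AWC}
The number of simple modules of a block equals the number of conjugacy classes of its weights.
\end{thm}

For $p$-solvable groups our proofs use neither of them. For arbitrary groups, Theorem D rests on Theorem~\ref{thm:ZZ}. For odd $p$ we prove Theorem N a second time, using Theorem~\ref{thm:AWC} instead, so only the case $p=2$ of Theorem N depends on Theorem~\ref{thm:ZZ}. Weights were used to obtain a local nilpotency criterion in \cite{JZZ}; the point of our second proof is to extract enough local information from the module category. It borrows from Quillen's approach to $p$-nilpotency \cite{Quillen} and from the study of vanishing cohomology by means of centralizers in \cite{BCR} and \cite{Benson95}.

\textbf{Organization of the paper:} Section \ref{S:der} relates derivations to self-extensions and to transfer. In Section \ref{S:solv} we evaluate these transfers in $p$-solvable groups. Section \ref{S:Tate} contains the proofs of Theorem D, Theorem N and Corollary \ref{cor:intro}. The second proof for odd primes occupies Section \ref{S:odd}, and the count of weights that it requires is carried out in the appendix.

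\section{Derivations and transfer}\label{S:der}

All algebras and modules are finite-dimensional over $k$. We write ${}^ga=gag^{-1}$, and $a^X$ for the orbit of $a$ under conjugation by a subgroup $X$.

\subsection{Self-extensions}
Let $B$ be an algebra with a unique simple module $S$. Let $\rho\colon B\to\End_k(S)$ be the corresponding representation and $\varphi$ its trace. The group $\Ext^1_B(S,S)$ consists of the derivations $B\to\End_k(S)$ modulo the inner ones. Hence there is a linear map
\[
\chi_B\colon \Der(B)\to\Ext^1_B(S,S),\qquad D\mapsto[\rho\circ D].
\]
Condition (2) of Theorem D says that $\chi_B$ is surjective.

\begin{lem}\label{lem:selfext}
Let $B$ be as above.
\begin{enumerate}
\item $\chi_B(D)=0$ if and only if $\varphi\circ D=0$.
\item Whether $\chi_B$ is surjective depends only on the Morita class of $B$.
\item If $B$ is Morita equivalent to a local Hopf algebra, for instance to the group algebra of a $p$-group, then $\chi_B$ is surjective.
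\end{enumerate}
\end{lem}

\begin{proof}
Write $B=M_n(\Lambda)$, where $\Lambda$ is local with augmentation $\epsilon\colon\Lambda\to k$. Since $M_n(k)$ is separable, every derivation from $B$ to a bimodule differs by an inner derivation from one that vanishes on $M_n(k)$. Thus $\Ext^1_B(S,S)$ is the space of linear maps $\xi\colon\Lambda\to k$ with $\xi(ab)=\epsilon(a)\xi(b)+\xi(a)\epsilon(b)$. Inner derivations of $B$ are killed by both $\chi_B$ and $\varphi$. So we may assume that $D$ applies a derivation $D_0$ of $\Lambda$ to each matrix entry, and then $\chi_B(D)=\epsilon\circ D_0$. This gives (2). It also gives (1), because $\varphi(D(a))=\sum_i\epsilon(D_0(a_{ii}))$. If $\Lambda$ has a comultiplication $\Delta$, then $D_0=(\xi\otimes\mathrm{id})\circ\Delta$ is a derivation with $\epsilon\circ D_0=\xi$, which proves (3).
\end{proof}

The next example shows how condition (2) fails in a non-nilpotent block.

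\begin{exm}
Let $p$ be odd and $\Lambda=k\la x,y\ra/(x^p,y^p,xy+yx)$. This is the basic algebra of a non-nilpotent block of $(C_p\times C_p)\rtimes D_8$; compare \cite{BG}. Applying a derivation $D$ to the relation $xy+yx=0$ gives $2\epsilon(D(x))y+2\epsilon(D(y))x\in J(\Lambda)^2$. Hence $\chi_\Lambda=0$, although $\Ext^1_\Lambda(k,k)$ has dimension $2$.
\end{exm}

\subsection{Transfer}
For finite groups $C\leq T$ and $\xi\in\Hom(C,k)$, the transfer is evaluated by the formula
\begin{equation}\label{eq:transfer}
\tr_C^T(\xi)(x)=\sum_w \xi(w^{-1}x^{n(w)}w).
\end{equation}
Here $wC$ runs over representatives of the $\la x\ra$-orbits on $T/C$, and $n(w)$ is the length of the orbit of $wC$.

\begin{lem}\label{lem:coprime}
Let $t$ be a nontrivial $p'$-automorphism of a finite $p$-group $T$, and let $C=C_T(t)$. Then $\tr_C^T(\xi)=0$ for all $\xi\in\Hom(C,k)$.
\end{lem}

\begin{proof}
The homomorphism $\tr_C^T(\xi)$ is $t$-invariant, so it vanishes on $[T,t]$. As $T=C[T,t]$, it suffices to evaluate it on $x\in C$. By coprime action, two elements of $C$ which are conjugate in $T$ are conjugate in $C$. So \eqref{eq:transfer} gives $\tr_C^T(\xi)(x)=\sum_w n(w)\xi(x)=|T:C|\,\xi(x)=0$.
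\end{proof}

Now let $D$ be a derivation of $kG$, and put $d(g)=D(g)g^{-1}$. Then
\begin{equation}\label{eq:cocycle}
d(gh)=d(g)+{}^gd(h).
\end{equation}
For $a\in G$ and $g\in C_G(a)$, let $\xi_a(g)$ be the coefficient of $a$ in $d(g)$. By \eqref{eq:cocycle}, $\xi_a\colon C_G(a)\to k$ is a homomorphism. Moreover $d({}^hg)={}^hd(g)+d(h)-{}^{hgh^{-1}}d(h)$, so that $\xi_{{}^ha}({}^hg)=\xi_a(g)$. The $\xi_a$ are the components of $D$ in the centralizer decomposition of Hochschild cohomology (see \cite{SW}), and they satisfy the following version of \eqref{eq:transfer}.

\begin{lem}\label{lem:formula}
Let $\varphi$ be the trace function of a $kG$-module, and let $y\in G$.
\begin{enumerate}
\item The map $c\mapsto\varphi(d(c)y)$ is a homomorphism $C_G(y)\to k$.
\item For $c\in C_G(y)$ we have
\[
\varphi(d(c)y)=\sum_a \xi_a(c^{n(a)})\,\varphi(ay),
\]
where $a$ runs over representatives of the orbits of $\la c\ra$ on $G$ under conjugation, and $n(a)$ is the length of the orbit of $a$.
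\end{enumerate}
\end{lem}

\begin{proof}
The function $a\mapsto\varphi(ay)$ is invariant under conjugation by $C_G(y)$, so (1) follows from \eqref{eq:cocycle}. Also $d(c^n)=\sum_{i=0}^{n-1}{}^{c^i}d(c)$. Hence $\xi_a(c^{n(a)})$ is the sum of the coefficients of $d(c)$ over the orbit of $a$, and (2) follows.
\end{proof}

\section{Transfer in $p$-solvable groups}\label{S:solv}

In this section $G$ is a $p$-solvable group such that $Z=O_{p'}(G)$ is central. We fix a homomorphism $\theta\colon Z\to k^\times$, with corresponding idempotent $e_\theta\in kZ$. If $H$ is the centralizer of a $p$-element of $G$, then $O_{p'}(H)=Z$, and so the Hall--Higman lemma gives
\begin{equation}\label{eq:HH}
C_H(O_p(H))\leq O_p(H)Z
\end{equation}
(see \cite[Chapter 6]{Gor}). We show that every term which survives in Lemma \ref{lem:formula} is a multiple of $\varphi(y)$.

\begin{prp}\label{prp:scalar}
Let $D$ be a derivation of $kG$, let $c$ be a $p$-element of $G$, and let $\varphi$ be the trace function of a $kGe_\theta$-module. There is a scalar $\lambda(c)\in k$ such that
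\[
\varphi(d(c)y)=\lambda(c)\varphi(y)\qquad\text{for all } y\in C_G(c).
\]
\end{prp}

\begin{proof}
Put $U=\la c\ra$. Fix a divisor $n$ of $|U|$, and put $r=c^n$ and $H=C_G(r)$. The function $a\mapsto\xi_a(r)$ is constant on the conjugacy classes of $H$. Let $K$ be a class on which it is nonzero. If $a\in K$, then $r$ is not a $p$th power in $C_G(a)$, so $C_U(a)=\la r\ra$. Hence all $U$-orbits on $K$ have length $n$. By Lemma \ref{lem:formula}, it suffices to show, for each such $n$ and $K$, that
\[
\Sigma(y)=\sum_{a\in [K/U]}\varphi(ay)
\]
is a multiple of $\varphi(y)$ by a scalar independent of $y$. Here $[K/U]$ is a set of orbit representatives.

Let $O=O_p(H)$. Since $O$ acts trivially on the simple $kH$-modules, the function $a\mapsto\varphi(ay)$ is constant on the $OU$-orbits in $K$. The number of $U$-orbits in an $OU$-orbit is a power of $p$. Therefore only the elements of
\[
K_0=\{a\in K\mid a^{OU}=a^U\}
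\]
contribute to $\Sigma(y)$, and we may assume that $K_0$ is not empty.

All $O$-orbits on $K$ have the same length $m$. For $a\in K_0$, the orbit $a^O$ is a block of imprimitivity for the action of $U$ on $a^U$. So $m$ divides $n$, and $a^O=a^{\la u\ra}$ where $u=c^{n/m}$. Put $T=O\la u\ra$. Then
\begin{equation}\label{eq:K0}
K_0=\{a\in K\mid |a^T|=m\}.
\end{equation}
Indeed, if $a\in K_0$ then $a^T=a^O$. Conversely, if $|a^T|=m$ then $a^T=a^{\la u\ra}$, so that $a^O\subseteq a^U$.

Let $M$ be the preimage in $H$ of $C_{H/O}(T/O)$. It contains $C_G(c)$. It also contains $K_0$, because ${}^ua\in a^O$ for $a\in K_0$. Since $M$ normalizes $T$, it normalizes $K_0$ by \eqref{eq:K0}. We claim that
\begin{equation}\label{eq:claim}
K_0\subseteq O_p(M)Z.
\end{equation}
Granting this, write $a\in K_0$ as $a=a_pz$ with $a_p\in O_p(M)$ and $z\in Z$. As $y\in M$, we get $\varphi(ay)=\theta(z)\varphi(y)$, and the proposition follows.

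If $m=1$, then $K_0\subseteq C_H(O)$, and \eqref{eq:claim} follows from \eqref{eq:HH}. Suppose that $m>1$. Let $V=T/\Phi(T)$, written additively, and let $v$ be the image of $u$ in $V$. For $a\in K_0$ we have $T=\la u\ra C_T(a)$ and $C_T(a)<T$. So the image $V_a$ of $C_T(a)$ in $V$ is a hyperplane, it is fixed pointwise by $a$, and
\begin{equation}\label{eq:avoid}
v\notin V_a\qquad\text{for all } a\in K_0.
\end{equation}
Since $\la u\ra$ is transitive on $T/C_T(a)$, formula \eqref{eq:transfer} gives
\[
\tr_{C_T(a)}^T(\xi_a)(u)=\xi_a(u^m)=\xi_a(r)\neq0.
\]
Let $t$ be the $p'$-part of $a$. This transfer factors through the transfer from $C_T(t)$, so $t$ centralizes $T$ by Lemma \ref{lem:coprime}. Thus $a$ acts on $V$ as a $p$-element. It follows that $v_a=av-v$ lies in $V_a$ and spans $[V,a]$.

Now let $a,a'\in K_0$. Applying \eqref{eq:avoid} to the elements $a^{-i}a'a^i$ of $K_0$, we find that
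\[
v+iv_a=a^iv\notin V_{a'}\qquad\text{for all integers } i.
\]
As $V_{a'}$ is a hyperplane, this forces $v_a\in V_{a'}$. Hence the normal subgroup $L=\la K_0\ra$ of $M$ acts trivially on $[V,L]$, as well as on $V/[V,L]$. The $p'$-elements of $L$ therefore centralize $V$, and so they centralize $T$ and $O$. By \eqref{eq:HH} they lie in $Z$. Thus $LZ/Z$ is a normal $p$-subgroup of $M/Z$. Since $Z$ is a central $p'$-group, this proves \eqref{eq:claim}.
\end{proof}

Suppose now that $B=kGe_\theta$ has a unique simple module $S$. If $P$ is a Sylow $p$-subgroup of $G$, then $\Ind_{P\times Z}^G(\theta)$ is a $B$-module of dimension prime to $p$. Hence $\dim S$ is prime to $p$. So the inclusion $k\to\End_k(S)$ splits, and $H^*(G,k)$ is a direct summand of $H^*(G,\End_k(S))=\Ext^*_B(S,S)$.

\begin{cor}\label{cor:image}
If $B=kGe_\theta$ has a unique simple module $S$, then the image of $\chi_B$ is $H^1(G,k)$.
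\end{cor}

\begin{proof}
For $\mu\in\Hom(G,k)$, the derivation $D_\mu(g)=\mu(g)g$ restricts to $B$ and induces the class $\mu$. Conversely, let $D$ be a derivation of $B$, extended by zero to $kG$, and let $\varphi$ be the trace function of $S$. By Lemma \ref{lem:formula}, $\mu(g)=\varphi(d(g))/\dim S$ defines a homomorphism $G\to k$. Taking $y=1$ in Proposition \ref{prp:scalar} shows that $\mu(c)=\lambda(c)$ for every $p$-element $c$. If $g\in G$ has $p$-part $c$, then Lemma \ref{lem:formula}(1) and Proposition \ref{prp:scalar} give
\[
\varphi(D(g))=\varphi(d(g)g)=\varphi(d(c)g)=\mu(c)\varphi(g)=\varphi(D_\mu(g)).
\]
By Lemma \ref{lem:selfext}(1), $\chi_B(D)=\chi_B(D_\mu)=\mu$.
\end{proof}

\section{Tate's criterion}\label{S:Tate}

The step from degree one to the whole of $O^p(G)$ is Tate's argument \cite{Tate}, with coefficients in $\End_k(S)$.

\begin{prp}\label{prp:Tate}
Let $G$, $Z$ and $\theta$ be as in Section \ref{S:solv}. Suppose that $B=kGe_\theta$ has a unique simple module $S$ and that $\chi_B$ is surjective. Then $G/Z$ is a $p$-group.
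\end{prp}

\begin{proof}
Let $N=O^p(G)$, so that $Z\leq N$. Since $\dim S$ is prime to $p$, Clifford theory shows that $S$ is simple as a $kN$-module and is the only simple $kNe_\theta$-module. Put $X=\End_k(S)$. Then $X^N=k$, and we have the exact sequence
\[
0\to H^1(G/N,k)\to H^1(G,X)\to H^1(N,X)^{G/N}\to H^2(G/N,k)\to H^2(G,X).
\]
The map $H^1(G/N,k)\to H^1(G,X)$ is onto, by Corollary \ref{cor:image} and the surjectivity of $\chi_B$. The last map is the composite
\[
H^2(G/N,k)\to H^2(G,k)\to H^2(G,X).
\]
Its first factor is injective because $H^1(N,k)=0$, and its second factor is split injective. Hence $H^1(N,X)^{G/N}=0$. As $G/N$ is a $p$-group, we get $\Ext^1_{kN}(S,S)=H^1(N,X)=0$, so $kNe_\theta$ is semisimple.

If $1\neq x\in O_p(N)$, then $(x-1)e_\theta$ is a nonzero element of the radical of $kNe_\theta$. Therefore $O_p(N)=1$. It follows that $N$ centralizes $O_p(G)$. By \eqref{eq:HH}, $N\leq O_p(G)Z$, and so $N=Z$.
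\end{proof}

We can now prove the criterion in general.

\begin{thmD}
Let $B$ be a block of $kG$ with a unique simple module $S$ up to isomorphism. The following are equivalent.
\begin{enumerate}
\item $B$ is nilpotent.
\item Every class in $\Ext^1_B(S,S)$ is induced by a derivation of $B$.
\end{enumerate}
\end{thmD}

\begin{proof}
(1) $\Rightarrow$ (2): By \cite{Puig88}, $B$ is Morita equivalent to the group algebra of its defect group. Apply Lemma \ref{lem:selfext}(3).

(2) $\Rightarrow$ (1): Let $\hat B$ be the block of $\CO G$ which lifts $B$. It is Morita equivalent over $\CO$ to a block of a $p$-solvable group. This is trivial if $G$ is $p$-solvable, and it follows from Theorem \ref{thm:ZZ} in general. By the Fong reductions (see \cite{Kul} or \cite[\S10.6]{Lin}), that block is Morita equivalent over $\CO$ to $\CO G_1e_\theta$, where $G_1$ is $p$-solvable, $Z=O_{p'}(G_1)$ is central and $\theta$ is a linear character of $Z$.

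Reducing modulo the maximal ideal, we see that $B$ is Morita equivalent to $kG_1e_\theta$. By Lemma \ref{lem:selfext}(2) and Proposition \ref{prp:Tate}, $G_1=P_1\times Z$ for a $p$-group $P_1$. Thus $\hat B$ is Morita equivalent over $\CO$ to $\CO P_1$, and it is nilpotent by \cite[Theorem 8.2]{Puig99}.
\end{proof}

\begin{proof}[Proof of Theorem N and Corollary \ref{cor:intro}]
If $B$ is Morita equivalent to a local Hopf algebra, then it has a unique simple module and $\chi_B$ is surjective by Lemma \ref{lem:selfext}(3). So $B$ is nilpotent by Theorem D. This proves part (2) of the corollary. It also proves Theorem N, because a nilpotent block is Morita equivalent to $kQ$ for a $p$-group $Q$. Finally, an algebra which is derived equivalent to the local algebra $kQ$ is Morita equivalent to it \cite{RZ}, and part (1) follows.
\end{proof}

\section{Odd primes}\label{S:odd}

In this section $p$ is odd, and $B=kGb$ is a block which is Morita equivalent to $kQ$ for a finite $p$-group $Q$. We prove that $B$ is nilpotent without using Theorem \ref{thm:ZZ}.

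We write $V_G$ for the variety of $H^*(G,k)$, and we use the theory of varieties for modules as presented in \cite[Chapter 5]{Benson}. By Quillen's stratification, each point of $V_G$ is the image of a point $v\in V_E$, where $E$ is an elementary abelian $p$-subgroup and $v$ does not come from a proper subgroup of $E$. The pair $(E,v)$ is unique up to conjugacy.

Fix a $B$-Brauer pair $(A,e)$ with $A$ elementary abelian, and put $C=C_G(A)$.

\begin{lem}\label{lem:autom}
The group $N_G(A,e)/C$ is a $p$-group.
\end{lem}

\begin{proof}
We have $HH^*(B)=H^*(G,B)$, where $G$ acts by conjugation, and
\[
H^*(A,kG)=\bigl(H^*(A,k)\otimes kC\bigr)\oplus H^*(A,k[G\setminus C]).
\]
Transfers from proper subgroups vanish in $H^*(A,k)$. So the second summand is the span of the transfers from proper subgroups, and it is an ideal. Restriction followed by projection is therefore a ring homomorphism from $HH^*(B)$ to $H^*(A,k)\otimes Z(kC)$. Applying the central character of $e$ and factoring out nilpotent elements, we obtain a graded homomorphism
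\[
\beta\colon HH^*(B)\to k[V_A],
\]
where the linear forms on $V_A$ have degree $2$. The image of $\beta$ is fixed by $N_G(A,e)$. It contains the restrictions of the classes in $H^*(G,k)$, so $k[V_A]$ is finite over it.

Let $g\in N_G(A,e)$, and let $v\in V_A$ be an eigenvector of $g$ with eigenvalue $\mu$. The algebra $HH^*(B)\cong HH^*(kQ)$ is finite over its subalgebra $H^*(Q,k)$. Hence $\zeta\mapsto\beta(\zeta)(v)$ defines a nonzero point of $V_Q$. Let $(E,w)$ be the corresponding pair. Take a chief series $Q=Q_0>Q_1>\dots>1$, and choose $i$ with $E\leq Q_i$ and $E\nleq Q_{i+1}$. Let $\eta\in H^2(Q_i,k)$ be inflated from a generator of $H^2(Q_i/Q_{i+1},\FF_p)$. Then $\eta$ is $Q$-invariant, so its Evens norm $\zeta\in H^{2p^i}(Q,k)$ restricts to $\eta^{p^i}$ on $Q_i$. The restriction of $\eta$ to $E$ is a nonzero linear form defined over $\FF_p$, so it does not vanish at $w$.

Thus $\beta(\zeta)$ is a $g$-invariant homogeneous polynomial of degree $p^i$ which does not vanish at $v$. It follows that $\mu^{p^i}=1$, that is, $\mu=1$. So $g$ acts on $A$ as a $p$-element.
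\end{proof}

\begin{lem}\label{lem:onesimple}
The block $kCe$ has a unique simple module.
\end{lem}

\begin{proof}
We may assume that $A\neq1$. Choose $v\in V_A$ which does not come from a proper subgroup of $A$ and is not an eigenvector of any non-scalar element of $\Aut(A)$. Let $\ell$ be the image of the line $kv$ in $V_C$. Let $\CC$ be the stable category of the $kCe$-modules whose variety is contained in $\ell$.

We first show that induction to $G$ is fully faithful on $\CC$. For $M$ and $N$ in $\CC$, the Mackey formula gives
\[
\underline{\Hom}_G(\Ind_C^GM,\Ind_C^GN)\cong\bigoplus_{g\in[C\backslash G/C]}\underline{\Hom}_{C\cap{}^gC}(M,{}^gN).
\]
If the term indexed by $g$ is nonzero, then the varieties of $M$ and ${}^gN$ in $V_{C\cap{}^gC}$ share a nonzero point. Let $(E,w)$ be the corresponding pair. Since $A$ is central in $C$, we have $E=A$ and $w\in kv$. Similarly $E={}^gA$ and $w\in k\,gv$. So $g$ normalizes $A$ and acts on it as a scalar. The term is then $\underline{\Hom}_C(M,{}^gN)$, which forces ${}^ge=e$. By Lemma \ref{lem:autom}, $g\in C$, as required.

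Consequently, if $M$ is a nonprojective indecomposable module in $\CC$, then $\Ind_C^GM$ has a unique nonprojective indecomposable summand $M'$. This summand is periodic, and $M$ is a summand of its restriction to $C$. It belongs to $B$: otherwise, by Nagao's theorem, the vertices of $M$ would not contain $A$, whereas the variety of $M$ is $\ell$.

The variety of a nonprojective indecomposable periodic $kQ$-module is a line. Two such modules $X$ and $Y$ satisfy $\TExt(X,Y)\neq0$ exactly when $X^*\otimes Y$ is not projective, that is, when their lines agree. So nonvanishing of $\TExt$ is an equivalence relation on these modules. By the above, the same holds for the nonprojective indecomposable modules in $\CC$. We denote this relation by $\sim$.

Let $\la u\ra$ be a cyclic shifted subgroup of $kA$ corresponding to $v$. For a primitive idempotent $j$ of $kCe$, put $T_j=kCj/(u-1)kCj$. This module lies in $\CC$, it is nonprojective and indecomposable, and for every $kC$-module $N$ we have
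\begin{equation}\label{eq:shapiro}
\TExt_C(T_j,N)\cong\widehat H^*(\la u\ra,jN).
\end{equation}
The module $kCj'$ is filtered by $p$ copies of $T_{j'}$, on which $u$ acts trivially. Hence $T_j\sim T_{j'}$ whenever $jkCj'\neq0$. As $kCe$ is a block, all the $T_j$ are equivalent.

Now let $S_0$ be a simple $kCe$-module, and choose homogeneous classes $\zeta_1,\dots,\zeta_s$ in $H^*(C,k)$ which define $\ell$. Since $A$ acts trivially on $S_0$, the module $S_0\otimes L_{\zeta_1}\otimes\dots\otimes L_{\zeta_s}$ has variety $\ell$. Let $N$ be a nonprojective indecomposable summand of it. Then $N$ lies in the thick subcategory generated by $S_0$, and hence in $\CC$. It is not free over $\la u\ra$, so by \eqref{eq:shapiro} we have $T_j\sim N$ for some $j$, and hence for all $j$. It follows that $\TExt_C(T_j,S_0)\neq0$ for all $j$. By \eqref{eq:shapiro} again, $jS_0\neq0$ for all $j$, so $S_0$ is the only simple $kCe$-module.
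\end{proof}

\begin{proof}[Second proof of Theorem N for odd $p$]
Suppose that $B$ is not nilpotent. Among the $B$-Brauer pairs $(A,e)$ with $A$ elementary abelian and $e$ not nilpotent, choose one with $|A|$ maximal. We allow $A=1$. Then the block $e$ of $C_G(A)$ satisfies the hypotheses of Proposition \ref{prp:weights}, so it has at least two conjugacy classes of weights. By Theorem \ref{thm:AWC} it has at least two simple modules, contradicting Lemma \ref{lem:onesimple}.
\end{proof}

\appendix
\section{Weights}\label{S:weights}

Let $e$ be a block of a finite group $H$, with fusion system $\CF$ on a defect group $P$. We recall from \cite[Part IV, \S5]{AKO} how the weights of $e$ are counted. Each $\CF$-centric subgroup $R$ carries a class $\alpha_R\in H^2(\Out_\CF(R),k^\times)$. The number of conjugacy classes of weights is the sum, over the $\CF$-classes of such $R$, of the number of projective simple modules of the twisted group algebra $k_{\alpha_R}\Out_\CF(R)$.

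\begin{prp}\label{prp:weights}
Let $p$ be odd, let $e$ be a non-nilpotent block of $H$, and let $A$ be a central elementary abelian $p$-subgroup of $H$. Suppose that $e_1$ is nilpotent for every $e$-Brauer pair $(A_1,e_1)$ with $A_1$ elementary abelian and $A_1>A$. Then $e$ has at least two conjugacy classes of weights.
\end{prp}

\begin{proof}
Let $R$ be $\CF$-centric, so that $A\leq R$, and let $g\neq1$ be a $p'$-element of $\Aut_\CF(R)$. Suppose that $g$ fixes an element $x\in R\setminus A$ of order $p$. By Thompson's $A\times B$ lemma \cite[Theorem 5.3.4]{Gor}, $g$ acts nontrivially on $C_R(x)$, while it centralizes $A_1=A\la x\ra$. Then the corresponding block $e_1$ of $C_H(A_1)$ is not nilpotent, contrary to the hypothesis. So $g$ fixes no such element.

By \cite[Theorem 5.3.13]{Gor}, $R$ has a characteristic subgroup $R_1$ of exponent $p$ on which every nontrivial $p'$-automorphism of $R$ acts nontrivially. Suppose that $\Aut_\CF(R)$ has a subgroup $X\cong C_q\times C_q$ for a prime $q\neq p$. Then $R_1$ is generated by the subgroups $C_{R_1}(g)$ with $1\neq g\in X$, and these lie in $A$ by the first paragraph. So $X$ centralizes $R_1$, a contradiction. Hence the Sylow $q$-subgroups of $\Out_\CF(R)$ are cyclic or generalized quaternion for all $q\neq p$. It follows that $H^2(\Out_\CF(R),k^\times)=0$, and so $\alpha_R$ is trivial.

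The subgroup $P$ thus contributes one weight for each conjugacy class of the $p'$-group $\Out_\CF(P)$. We may therefore assume that $\Out_\CF(P)=1$, and it remains to find a weight at a proper subgroup.

Since $e$ is not nilpotent, we can choose a fully normalized subgroup $R<P$ of maximal order such that $\Aut_\CF(R)$ is not a $p$-group. Every element of $\Aut_\CF(R)$ extends to an automorphism of $RC_P(R)$, so $R$ is centric by maximality. Put $X=\Out_\CF(R)$ and $Y=\Out_P(R)$. Then $Y$ is a nontrivial Sylow $p$-subgroup of $X$. If $1\neq Y_0\leq Y$, then by the extension axiom each element of $N_X(Y_0)$ is induced by an $\CF$-automorphism of the preimage of $Y_0$ in $N_P(R)$. By maximality of $R$, the group $N_X(Y_0)$ is a $p$-group.

Frobenius' normal complement theorem now gives $X=K\rtimes Y$, where $K$ is a nontrivial $p'$-group. Moreover $C_K(y)=1$ for $1\neq y\in Y$, so $X$ is a Frobenius group with kernel $K$. A nontrivial irreducible character of $K$ induces to an irreducible character of $X$ of $p$-defect zero. Hence $R$ contributes a second weight.
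\end{proof}

\end{document}
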